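\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem,pifont}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\step}[1]{\par\smallskip\noindent$\blacktriangleright$ \textbf{#1 :}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{On simply-connected stationary vortex patches on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that Fraenkel's theorem, according to which the disc is the only simply-connected stationary vortex patch of the planar Euler equations, fails on the non-rotating sphere. We construct infinitely many pairwise non-congruent stationary patches of area $2\pi$, each bounded by a single real-analytic Jordan curve shaped like the seam of a tennis ball. The construction also covers all nearby areas and all sufficiently small angular velocities. The patches are obtained by opening, in opposite directions, the two crossings of a pair of orthogonal great circles. The linearized equation at this singular state is explicit, and its solutions oscillate infinitely many times near the poles. These oscillations select a sequence of admissible sizes for the openings. Finally, we prove that Fraenkel's conclusion remains true for patches whose boundary lies in a closed hemisphere.
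\end{abstract}
\tableofcontents

\section{Introduction}
We first describe the model and the rigidity question under study. We then state the results and outline their proofs.

\subsection{Context and main results}
The motion of an ideal incompressible fluid on the unit sphere $\Sp\subset\R^3$ is governed by the Euler equations for the vorticity $\omega$,
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla\psi\times x,\qquad-\Delta_{\Sp}\psi=\omega,\qquad\int_{\Sp}\omega=0.
\end{equation}
A vortex patch is a solution whose vorticity takes two values. Up to a change of time scale, the vorticity of the patch associated with a domain $D\subset\Sp$ of area $|D|$ is
\begin{equation}\label{patch}
\omega_D\triangleq\mathbf{1}_D-\mathbf{1}_{\Sp\setminus D}-\gamma,\qquad\gamma\triangleq\frac{|D|}{2\pi}-1.
\end{equation}
We denote by $\psi_D$ its stream function of zero mean. The patch is called \emph{simply-connected} if $\partial D$ is a Jordan curve of class $C^1$. Such a patch rotates rigidly about the $x_3$-axis with angular velocity $\Omega$ if and only if the relative velocity is tangent to $\partial D$, that is,
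\begin{equation}\label{vstate}
\psi_D-\Omega x_3\quad\textnormal{is constant on }\partial D.
\end{equation}
It is then called a V-state, and it is stationary when $\Omega=0$. Spherical caps are stationary, and we ask whether there are other examples.\\

In the plane, the answer is negative: Fraenkel \cite{F00} proved that a bounded simply-connected stationary patch is a disc. Non-circular V-states exist, for instance those constructed by Burbea \cite{B82}, but they all rotate. Fraenkel's theorem was the starting point of a series of rigidity results. Hmidi \cite{H15} treated convex patches with negative angular velocity. G\'omez-Serrano, Park, Shi \& Yao \cite{GPSY21} obtained the sharp range of angular velocities forcing radial symmetry, with no assumption on the topology of the patch, and also covered smooth non-negative vorticities. Similar statements hold for a fluid confined in a disc \cite{FWZ24,WZ19}. Non-radial stationary patches do exist in the plane if one allows several layers with vorticities of both signs \cite{GPS21}. We refer to \cite{FWXZ26} and to the monograph \cite{H26} for recent developments.

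On the sphere, V-states with one interface were computed by Polvani \& Dritschel \cite{PD93}. Their existence was proved by Garc\'ia, Hassainia \& Roulley \cite{GHR25}. With the normalization \eqref{patch}, an $\mathbf{m}$-fold symmetric branch bifurcates from each cap at
\begin{equation}\label{burbea}
|\Omega|=\frac{\mathbf{m}-1}{\mathbf{m}}\cdot
\end{equation}
The mode $\mathbf{m}=1$ corresponds to tilting the cap, and the other values are at least $\frac12$. Hence these local branches give non-circular stationary patches only in the frame of a planet spinning at a suitable non-zero rate. Other known equilibria with piecewise constant vorticity consist of several concentrated vortices \cite{CLW24,SZ24} or contain point vortices \cite{CC03}. On the rigidity side, Constantin \& Germain \cite{CG22} showed that solutions of $\Delta_{\Sp}\psi=F(\psi)$ with $F'>-6$ are zonal up to a rotation. This does not apply to patches, for which $F$ has a downward jump. To our knowledge, it was not known whether Fraenkel's theorem holds on $\Sp$.\\

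Our main result shows that it does not. The counterexamples are close to the \emph{four-lune patch}
$$D_\infty\triangleq\big\{x\in\Sp\quad\textnormal{s.t.}\quad x_1x_2>0\big\},$$
which is stationary by odd symmetry. Its boundary consists of two great circles crossing at the poles $\pm e_3$.

\begin{theo}\label{thm main}\textbf{(Non-circular simply-connected stationary patches)}\\
There exists $n_0\in\mathbb{N}$ with the following property. For every integer $n\geqslant n_0$ and all $A,\Omega\in\R$ such that
\begin{equation}\label{range}
|A-2\pi|+|\Omega|\leqslant e^{-3n^2},
\end{equation}
there is a simply-connected V-state $D_n=D_n(A,\Omega)$ of area $A$ and angular velocity $\Omega$. These domains satisfy the following assertions.
\begin{enumerate}[label=(\roman*)]
\item The boundary $\partial D_n$ is a real-analytic Jordan curve which is not a circle. It separates the two poles and is symmetric with respect to the planes $\{x_1=x_2\}$ and $\{x_1=-x_2\}$.
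\item The Hausdorff distance between $\partial D_n$ and $\partial D_\infty$, and the distance from either pole to $\partial D_n$, are of the form
$$\exp\Big(-\frac{\pi^2}{8}n^2+O(n)\Big).$$
\item If $n\neq n'$, no isometry of $\Sp$ maps $D_n$ onto $D_{n'}$.
\end{enumerate}
In particular, \eqref{euler} has infinitely many pairwise non-congruent simply-connected stationary patches of area $2\pi$.
\end{theo}

\begin{rem}Some comments are in order.
\begin{enumerate}
\item For every $N$, all the areas in some open interval around $2\pi$ are attained by at least $N$ non-congruent simply-connected stationary patches. Likewise, non-circular V-states exist at every sufficiently small angular velocity, which should be compared with \eqref{burbea}.
\item The four-lune patch is the spherical counterpart of the Bahouri--Chemin patch on the torus \cite{BC94}. Elgindi \& Huang \cite{EH22} used Schauder's theorem to approximate the latter by smooth and by singular steady states. They modify the relation between the vorticity and the stream function, and keep the odd symmetries, hence the crossings. We also use Schauder's theorem, but we keep the relation and remove the crossings.
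\item Opening the two polar crossings in opposite directions is Lewy's device for producing spherical harmonics with two nodal domains \cite{L77}. In our nonlinear problem the size of the opening is not free. It is selected by oscillations around a singular solution, as in Hsiang's construction of non-equatorial minimal hyperspheres \cite{Hs83}. These oscillations reflect the instability of cross singularities in the unstable obstacle problem, found by Monneau \& Weiss \cite{MW07}; see also \cite{ASW10,AW06}.
\end{enumerate}
\end{rem}

The second result shows that a counterexample has to be spread over the sphere.

\begin{theo}\label{thm rigid}\textbf{(Rigidity inside a hemisphere)}\\
Let $D$ be a simply-connected stationary patch. If $\partial D$ lies in a closed hemisphere, then $D$ is a spherical cap.
\end{theo}

\begin{rem}\leavevmode
\begin{enumerate}
\item The assumption holds if $D$ is geodesically convex. It also holds if $\partial D$ has length at most $2\pi$, see \cite{Ho71}.
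\item The proof is an adaptation of the method of rotating planes, used on the hemisphere by Kumaresan \& Prajapat \cite{KP98}. The principle that one reflection inequality forces axial symmetry appears in the work of Salda\~na \& Weth \cite{SW12}.
\item We do not know whether the hemisphere can be replaced by a larger cap, nor whether every area in $(0,4\pi)$ is attained by a non-circular simply-connected stationary patch.
\end{enumerate}
\end{rem}

The resulting picture is gathered in Table \ref{table}.
\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccc}
\hline
Setting & Possible shapes & Reference\\
\hline
Plane & discs & \cite{F00}\\
Disc & centered discs & \cite{FWZ24,WZ19}\\
Sphere, boundary in a hemisphere & caps & \textbf{Theorem \ref{thm rigid}}\\
Sphere & caps and infinitely many others & \textbf{Theorem \ref{thm main}}\\
\hline
\end{tabular}
\caption{Simply-connected stationary patches for the Euler equations.}\label{table}
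\end{table}

\subsection{Ideas of the proofs}
\noindent\ding{172} \textbf{Construction of the patches:} In Section \ref{sec construction}, we solve
\begin{equation}\label{semilinear}
-\Delta_{\Sp}\Psi=\sgn\Psi-\gamma-2\Omega x_3
\end{equation}
and set $D=\{\Psi>0\}$. In Mercator coordinates $(y,\varphi)$, the poles are sent to $y=\pm\infty$ and the symmetries reduce the problem to the strip $|\varphi|\leqslant\frac\pi4$. There, $\partial D_\infty$ is the line $\varphi=0$, and we look for an interface $\varphi=-h(y)$. The function $h$ is allowed to reach the values $\pm\frac\pi4$. A crossing is opened when this happens near the corresponding pole.

\smallskip
$\diamond$ \textit{The linear problem.} The linearized equation at $h=0$ is nonlocal, and its only variable coefficient is
$$q(y)=\frac{\pi}{2}\,\frac{\tanh y}{y}\cdot$$
The bound $q\leqslant\frac\pi2$ is small enough for a contraction argument. It shows that a solution is determined by the Cauchy data, at any single point, of the zonal mean $v$ of the perturbation of the stream function. This gives the non-degeneracy that we need, and reduces the equation at infinity to a perturbation of $v''+\frac2yv=0$. Thus $v$ behaves like $y^{1/4}\cos(\sqrt{8y}-\vartheta)$, and the even and odd solutions have different phases modulo $\pi$.

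\smallskip
$\diamond$ \textit{The nonlinear problem.} We multiply the odd solution by $\pm L^{3/4}e^{-2L}$, where $L$ is a large unknown. The interface then reaches the sides of the strip near $y=\pm L$. The stream function extends to the poles if $v'(\pm\infty)=0$. The linear contribution to these two limits has amplitude $L^{1/2}e^{-2L}$ and oscillates with $L$, while all the nonlinear errors are $O(e^{-2L})$. We can therefore cancel both limits by adjusting $L$ and adding a small multiple of the even solution. This is possible once in each half-period of the oscillation, which explains the relation $\sqrt{8L}=n\pi+O(1)$.\\

\noindent\ding{173} \textbf{Rigidity:} In Section \ref{sec rigidity}, we consider the hemispheres on which the stream function strictly dominates its mirror image. The assumption provides one of them. A connectedness argument shows that they are exactly the open hemispheres containing a certain point, and the patch is axisymmetric about this point.

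\section{Construction of the patches}\label{sec construction}
The goal of this section is Theorem \ref{thm main}. We write $\langle y\rangle\triangleq1+|y|$, and $\ast$ denotes the convolution in $y\in\R$. The letters $c,C$ stand for positive absolute constants, and $a\asymp b$ means $cb\leqslant a\leqslant Cb$.

\subsection{Functional setting}
\subsubsection{The four-lune patch in Mercator coordinates}
We use the coordinates
$$x=(\sech y\cos\varphi,\ \sech y\sin\varphi,\ \tanh y),\qquad\mu(y)\triangleq\sech^2y\asymp e^{-2|y|},$$
in which $\Delta_{\Sp}=\mu^{-1}\Delta$ with $\Delta\triangleq\partial_y^2+\partial_\varphi^2$. A function that is symmetric with respect to the planes $\{x_1=\pm x_2\}$ is determined by its restriction to the strip
$$\Sigma\triangleq\R\times\big[-\tfrac\pi4,\tfrac\pi4\big].$$
The stream function $\psi_0\triangleq\psi_{D_\infty}$ has these symmetries. It is odd in $\varphi$, invariant under $x\mapsto-x$, and solves $-\Delta\psi_0=\mu\sgn\varphi$ in $\Sigma$. We set
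$$g(y)\triangleq\partial_\varphi\psi_0(y,0),\qquad q\triangleq\frac{\mu}{g}\cdot$$

\begin{lem}\label{lem base}
The function $\psi_0$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $|y|\geqslant1$, the function $\psi_0-\frac4\pi|y|e^{-2|y|}\sin(2\varphi)$ and its first derivatives are $O(e^{-2|y|})$.
\item We have
\begin{equation}\label{gq}
g(y)=\frac{4y}{\pi\sinh(2y)}\asymp\langle y\rangle e^{-2|y|},\qquad q(y)=\frac\pi2\,\frac{\tanh y}{y}\asymp\frac1{\langle y\rangle},\qquad q\leqslant\frac\pi2\cdot
\end{equation}
\item On $\Sigma$, the function $\psi_0$ has the sign of $\varphi$, and
\begin{equation}\label{taylor}
|\psi_0(y,\varphi)|\geqslant c\,g(y)|\varphi|,\qquad|\psi_0(y,\varphi)-g(y)\varphi|\leqslant C\,g(y)\varphi^2.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Expanding $\sgn(\sin2\varphi)$ in a sine series, we obtain
\begin{equation}\label{series}
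\psi_0(y,\varphi)=\sum_{j\geqslant1\textnormal{ odd}}\frac{a_j(y)}{\pi j^2}\sin(2j\varphi),\qquad a_j\triangleq e^{-2j|\cdot|}\ast\mu.
\end{equation}
Since $|\mu'|\leqslant2\mu$, we have $\mu(y-\eta)\leqslant e^{2|\eta|}\mu(y)$. Hence $a_j+|a_j'|\leqslant\frac{3\mu}{j-1}$ for $j\geqslant3$, and the sum of these modes is $O(\mu)$ together with its first derivatives. The function $a_1$ is even, and
$$a_1(y)=e^{-2y}\int_{-\infty}^ye^{2\eta}\mu(\eta)\,d\eta+e^{2y}\int_y^\infty e^{-2\eta}\mu(\eta)\,d\eta.$$
As $e^{2\eta}\mu(\eta)=4+O(e^{-2\eta})$ for $\eta\geqslant0$, we get $a_1=4ye^{-2y}+O(e^{-2y})$ and $a_1'=-8ye^{-2y}+O(e^{-2y})$ for $y\geqslant1$.

$(ii)$ From \eqref{series} and the identities \eqref{fourier},
$$\widehat g(\xi)=\widehat\mu(\xi)\,\frac8\pi\sum_{j\geqslant1\textnormal{ odd}}\frac1{4j^2+\xi^2}=\frac{\pi\tanh(\pi\xi/4)}{\sinh(\pi\xi/2)}=\frac\pi2\,\mu\Big(\frac{\pi\xi}4\Big).$$
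Fourier inversion gives $g(y)=\frac1\pi\widehat\mu\big(\frac{4y}\pi\big)$, and \eqref{gq} follows.

$(iii)$ By oddness, we may assume $\varphi>0$. On the strip $0<\varphi<\frac\pi2$, the function $\psi_0$ is the Dirichlet Green potential of $\mu$. The Green function is positive and invariant under translations in $y$, and $|\mu''|\leqslant4\mu$. Therefore $\psi_0>0$ and $|\partial_y^2\psi_0|\leqslant4\psi_0\leqslant Cg$, where the last bound comes from $(i)$ and $(ii)$. The equation then gives $|\partial_\varphi^2\psi_0|\leqslant Cg$, which proves the second inequality in \eqref{taylor}.

The remainder in $(i)$ vanishes at $\varphi=0$, so it is $O(e^{-2|y|}\varphi)$. This proves the first inequality for large $|y|$. For bounded $y$, it holds because $\psi_0/\varphi$ extends to a continuous positive function on $\Sigma$.
\end{proof}

\subsubsection{The potential of a displaced interface}
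Let $h:\R\to[-\frac\pi4,\frac\pi4]$ be continuous. Moving the interface from $\varphi=0$ to $\varphi=-h(y)$ changes the stream function by a function of $y$ plus
$$U_h(y,\varphi)\triangleq\int_\R\mu(\eta)\int_{-h(\eta)}^0R(y-\eta,\varphi,\theta)\,d\theta\,d\eta,$$
where $R$ is the explicit kernel \eqref{defR}. We also use the even kernels
\begin{equation}\label{defk}
k(y)\triangleq R(y,0,0)=\sum_{j=1}^\infty\frac{e^{-4j|y|}}{\pi j},\qquad\kappa(y)\triangleq|y|^{-3/4}e^{-|y|}.
\end{equation}

\begin{lem}\label{lem potential}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item The functions $U_h$ form a bounded equicontinuous family on $\Sigma$. They satisfy the homogeneous Neumann condition on $\partial\Sigma$, and
$$-\Delta U_h=\mu\Big(\sgn(\varphi+h)-\sgn\varphi-\frac4\pi h\Big).$$
\item We have $|U_h|\leqslant C\kappa\ast(\mu|h|)$ and
$$\big|U_h-k\ast(\mu h)\big|\leqslant C|\varphi|^{1/2}\,\kappa\ast(\mu|h|)+C\kappa\ast\big(\mu|h|^{3/2}\big).$$
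\item There is a function $\varpi$, positive in the interior of $\Sigma$, such that $\partial_\varphi(\psi_0+U_h)\geqslant\varpi$ for every $h$ satisfying $|h|\leqslant\frac\pi8$ on $[-1,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ The function $\sgn(\varphi+h)-\sgn\varphi$ equals $2\sgn h$ between $-h$ and $0$, and vanishes elsewhere. Its mean in $\varphi$ is $\frac4\pi h$. The equation and the boundary condition follow because $\frac12R$ is the Neumann Green function of $\Sigma$ without its zero mode, see \eqref{defR}. Boundedness and equicontinuity hold because $(y,\varphi)\mapsto R(y-\cdot,\varphi,\cdot)$ is bounded and continuous with values in $L^1(\Sigma)$.

$(ii)$ This follows from \eqref{boundR}, since $|\theta|\leqslant|h(\eta)|$ on the domain of integration.

$(iii)$ Let $P$ be the kernel \eqref{defP}. Comparing its series with \eqref{series} gives $\partial_\varphi\psi_0=P(\cdot,\varphi,0)\ast\mu$. Since $\partial_\varphi R=-\partial_\theta P$, we deduce
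$$\partial_\varphi(\psi_0+U_h)(y,\varphi)=\int_\R\mu(\eta)P\big(y-\eta,\varphi,-h(\eta)\big)\,d\eta.$$
The kernel $P$ is non-negative, and it is positive when $|\varphi|,|\theta|<\frac\pi4$. We may thus take
$$\varpi(y,\varphi)\triangleq\int_{-1}^1\mu(\eta)\min_{|\theta|\leqslant\pi/8}P(y-\eta,\varphi,\theta)\,d\eta.\qedhere$$
\end{proof}

By Lemma \ref{lem potential}-$(i)$, the function $\Psi=\psi_0+U_h+v(y)$ solves \eqref{semilinear} in $\Sigma$, with the Neumann condition, as soon as
\begin{equation}\label{system}
-v''=\mu\Big(\frac4\pi h-\gamma-2\Omega\tanh y\Big),\qquad\sgn\Psi(y,\varphi)=\sgn\big(\varphi+h(y)\big)\quad\textnormal{for }|\varphi|<\frac\pi4\cdot
\end{equation}
We shall solve this system together with the condition $v'(\pm\infty)=0$.

\subsection{Study of the linearized equation}
In terms of $\sigma=\mu h$, the formal linearization of \eqref{system} at $h=v=0$, for $\gamma=\Omega=0$, is
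\begin{equation}\label{linear}
-v''=\frac4\pi\sigma,\qquad\sigma=q\,(v+k\ast\sigma).
\end{equation}
For $s\in\{\frac14,3\}$, we introduce the Banach space
$$X_s\triangleq\Big\{\sigma\in C(\R)\quad\textnormal{s.t.}\quad\|\sigma\|_s\triangleq\sup_{y\in\R}\frac{|\sigma(y)|}{\cosh(sy)}<\infty\Big\},$$
as well as the operators
$$V_{y_0}\sigma(y)\triangleq-\frac4\pi\int_{y_0}^y(y-\eta)\sigma(\eta)\,d\eta,\qquad K\sigma\triangleq V_0\sigma+k\ast\sigma.$$

\begin{lem}\label{lem inverse}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item If $y_0\in\R$ and $|\sigma(y)|\leqslant\cosh(3(y-y_0))$ on $\R$, then
$$q(y)\,\big|V_{y_0}\sigma(y)+k\ast\sigma(y)\big|\leqslant\tfrac{99}{100}\cosh(3(y-y_0)).$$
\item The operator $\mathrm{Id}-qK$ is an isomorphism of $X_3$ and of $X_{1/4}$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Integrating twice gives $|V_{y_0}\sigma(y)|\leqslant\frac4{9\pi}\cosh(3(y-y_0))$. Since $k$ is even and positive, $|k\ast\sigma(y)|$ is at most $\cosh(3(y-y_0))$ times
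$$\int_\R k(\eta)\cosh(3\eta)\,d\eta=\frac8\pi\sum_{j=1}^\infty\frac1{16j^2-9}\leqslant\frac8\pi\Big(\frac17+\sum_{j=2}^\infty\frac1{16(j^2-1)}\Big)=\frac8\pi\Big(\frac17+\frac3{64}\Big).$$
We conclude from $q\leqslant\frac\pi2$ and $\frac29+\frac47+\frac3{16}<\frac{99}{100}$.

$(ii)$ By $(i)$, the operator $qK$ is a contraction of $X_3$. The operator $K$ maps bounded subsets of $X_{1/4}$ to bounded equicontinuous subsets of $X_{1/4}$. Since $q$ tends to zero at infinity, $qK$ is compact on $X_{1/4}$. Moreover, $\mathrm{Id}-qK$ is injective on $X_{1/4}\subset X_3$, so the Fredholm alternative applies.
\end{proof}

We can now define an even and an odd solution of \eqref{linear} by
$$\sigma_{\rm e}\triangleq(\mathrm{Id}-qK)^{-1}q,\qquad v_{\rm e}\triangleq1+V_0\sigma_{\rm e},\qquad\sigma_{\rm o}\triangleq(\mathrm{Id}-qK)^{-1}(yq),\qquad v_{\rm o}\triangleq y+V_0\sigma_{\rm o}.$$
Their parities follow from the fact that $qK$ commutes with $y\mapsto-y$.

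\begin{prop}\label{prop linear}
Both solutions satisfy
\begin{equation}\label{linbounds}
|v|+|k\ast\sigma|\leqslant C\langle y\rangle^{1/4},\qquad|\sigma|\leqslant C\langle y\rangle^{-3/4}.
\end{equation}
Moreover, there exist $\vartheta\in\R$ and $\alpha\in(0,\frac\pi4]$ such that the intervals
\begin{equation}\label{defJ}
J_n\triangleq[L_n^-,L_n^+],\qquad L_n^\pm\triangleq\tfrac18(n\pi+\vartheta\pm\alpha)^2,
\end{equation}
have the following properties for $n$ large. For every $L\in J_n$,
\begin{equation}\label{inside}
(-1)^nv_{\rm o}(L)\geqslant cL^{1/4},\qquad|v_{\rm e}'(L)|\geqslant cL^{-1/4},
\end{equation}
and at the endpoints,
\begin{equation}\label{ends}
(-1)^nv_{\rm o}'(L_n^-)\geqslant c(L_n^-)^{-1/4},\qquad(-1)^nv_{\rm o}'(L_n^+)\leqslant-c(L_n^+)^{-1/4}.
\end{equation}
\end{prop}
\begin{proof}
Let $(\sigma,v)$ be any real linear combination of the two solutions, and set $\mathcal N\triangleq|v|+|v'|$.

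\step{Reduction to a differential inequality} Fix $y_0\in\R$. Taylor's formula gives
$$v(y)=v(y_0)+v'(y_0)(y-y_0)+V_{y_0}\sigma(y).$$
We insert this in the second equation of \eqref{linear} and apply Lemma \ref{lem inverse}-$(i)$. Since $\sigma\in X_3$, we obtain
\begin{equation}\label{cauchy}
|\sigma(y)|\leqslant C\mathcal N(y_0)\cosh(3(y-y_0)).
\end{equation}
The same bound then holds for $v+k\ast\sigma$. Using \eqref{linear} once more, we improve \eqref{cauchy} to
$$|\sigma(y)|\leqslant Cq(y)\mathcal N(y_0)\cosh(3(y-y_0)).$$
Now $q(y)\leqslant Cq(y_0)\langle y-y_0\rangle$, and $k$ is integrable and decays like $e^{-4|y|}$. Therefore
\begin{equation}\label{nonlocal}
|k\ast\sigma(y_0)|\leqslant Cq(y_0)\mathcal N(y_0).
\end{equation}
Since $y_0$ is arbitrary, \eqref{linear} and \eqref{gq} yield
\begin{equation}\label{ode}
\forall y\geqslant1,\quad\Big|v''(y)+\frac2yv(y)\Big|\leqslant\frac C{y^2}\,\mathcal N(y).
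\end{equation}

\step{Asymptotics} For $y\geqslant1$, define
$$z\triangleq y^{-1/4}v-\frac{\ii}{\sqrt2}\Big(y^{1/4}v'-\frac14y^{-3/4}v\Big).$$
Then $\mathcal N\leqslant Cy^{1/4}|z|$, and a direct computation gives
$$z'-\ii\sqrt{\frac2y}\,z=-\frac{\ii}{\sqrt2}\Big(y^{1/4}\Big(v''+\frac2yv\Big)+\frac3{16}y^{-7/4}v\Big).$$
By \eqref{ode}, the function $Z\triangleq e^{-\ii\sqrt{8y}}z$ satisfies $|Z'|\leqslant Cy^{-3/2}|Z|$. By Gr\"onwall's lemma, used in both directions, $Z$ has a limit $\zeta\in\mathbb C$ at infinity, and $|\zeta|\asymp|Z(1)|$. Consequently, as $y\to\infty$,
\begin{equation}\label{asymptotics}
y^{-1/4}v(y)=\mathrm{Re}\big(\zeta e^{\ii\sqrt{8y}}\big)+o(1),\qquad y^{1/4}v'(y)=-\sqrt2\,\mathrm{Im}\big(\zeta e^{\ii\sqrt{8y}}\big)+o(1).
\end{equation}
Together with \eqref{nonlocal}, \eqref{linear} and parity, this proves \eqref{linbounds}.

\step{Separation of the phases} If $\zeta=0$, then $\mathcal N(1)=0$. In that case \eqref{cauchy} gives $\sigma=0$, and then $v=0$. Since $\zeta$ depends linearly on the solution, the limits $\zeta_{\rm e}$ and $\zeta_{\rm o}$ associated with $v_{\rm e}$ and $v_{\rm o}$ are linearly independent over $\R$. Choose $\vartheta$ such that $\zeta_{\rm o}e^{\ii\vartheta}$ is real and positive. Then $\mathrm{Im}(\zeta_{\rm e}e^{\ii\vartheta})\neq0$, and we can choose $\alpha\in(0,\frac\pi4]$ such that $\mathrm{Im}(\zeta_{\rm e}e^{\ii(\vartheta+s)})\neq0$ for $|s|\leqslant\alpha$. Now \eqref{inside} and \eqref{ends} follow from \eqref{asymptotics}.
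\end{proof}

\subsection{Selection of the size of the openings}
Given $L\geqslant1$, we write
$$d=d(y)\triangleq|y|-L.$$
We shall repeatedly use the following consequences of \eqref{gq} and of the triangle inequality:
\begin{equation}\label{elementary}
L\leqslant\langle y\rangle\langle d\rangle,\qquad\mu\asymp e^{-2L}e^{-2d},\qquad g\geqslant c\,Le^{-2L}\,\frac{e^{-2d}}{\langle d\rangle},\qquad q\leqslant C\,\frac{\langle d\rangle}L\cdot
\end{equation}

\begin{prop}\label{prop nonlinear}
Let $n$ be large enough and let $|\gamma|+|\Omega|\leqslant e^{-3n^2}$. There exist $L\in J_n$, a number $\lambda\asymp1$ and a solution $(h,v)$ of \eqref{system} with $v'(\pm\infty)=0$ such that
\begin{gather}
|h|\leqslant C\langle d\rangle^2e^{2d}\quad\textnormal{and}\quad|v|\leqslant CLe^{-2L}\quad\textnormal{on }[-L,L],\qquad\mu|h|\leqslant CL^{3/4}e^{-2L}\quad\textnormal{on }\R,\label{est1}\\
v(\pm L)=\pm\lambda Le^{-2L}+O\big(L^{1/2}e^{-2L}\big).\label{est2}
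\end{gather}
\end{prop}

We first set up the fixed point problem. The unknown is a triple $(f,\beta,L)$ in the closed convex set
$$\mathcal C_n\triangleq\big\{f\in X_3\quad\textnormal{s.t.}\quad\|f\|_{1/4}\leqslant1\big\}\times[-1,1]\times J_n\subset X_3\times\R^2.$$
To such a triple we associate
$$\varepsilon\triangleq(-1)^nL^{3/4}e^{-2L},\qquad\delta\triangleq e^{-9L/4},\qquad w(y)\triangleq e^{-2L}e^{d/4}\asymp\delta\cosh(y/4).$$
The parameters $\gamma$ and $\Omega$ enter through
$$p(y)\triangleq\gamma\log(\cosh y)-\Omega\tanh y,\qquad p''=\mu\,(\gamma+2\Omega\tanh y).$$
Since $\frac94\cdot\frac{\pi^2}8<3$, we have $|\gamma|+|\Omega|\leqslant\delta$ for $n$ large. In particular, $|p|+|p'|\leqslant Cw$. We then set
\begin{equation}\label{ansatz}
\begin{aligned}
\sigma&\triangleq\varepsilon(\sigma_{\rm o}+\beta\sigma_{\rm e})+L^{1/4}\delta f,\\
v&\triangleq\varepsilon(y+\beta)+p+V_0\sigma=\varepsilon(v_{\rm o}+\beta v_{\rm e})+p+L^{1/4}\delta\,V_0f,\\
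F&\triangleq v+k\ast\sigma.
\end{aligned}
\end{equation}
By \eqref{linbounds} and \eqref{elementary}, the following bounds hold on $\R$:
\begin{equation}\label{apriori}
\begin{aligned}
|v|+|F|&\leqslant C|\varepsilon|\langle y\rangle^{1/4}+CL^{1/4}w,\\
|\sigma|&\leqslant C|\varepsilon|\langle y\rangle^{-3/4}+CL^{1/4}w\leqslant CL^{1/4}e^{-2L}\big(\langle d\rangle+e^{d/4}\big).
\end{aligned}
\end{equation}
Let $\Pi_J$ denote the nearest point projection onto a compact interval $J$, and define
$$h\triangleq\Pi_{[-\frac\pi4,\frac\pi4]}\Big(\frac\sigma\mu\Big),\qquad\Psi\triangleq\psi_0+U_h+v.$$
For $n$ large, \eqref{apriori} gives $|h|\leqslant\frac\pi8$ on $[-1,1]$. By Lemma \ref{lem potential}-$(iii)$, the function $\Psi$ is strictly increasing in $\varphi$. Hence there is a unique function $\widetilde h:\R\to[-\frac\pi4,\frac\pi4]$ such that
$$\sgn\Psi(y,\varphi)=\sgn\big(\varphi+\widetilde h(y)\big)\quad\textnormal{for }|\varphi|<\frac\pi4,$$
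and this function is continuous. The next lemma compares $\mu\widetilde h$ with its linear approximation $qF$.

\begin{lem}\label{lem error}
For $n$ large and every $(f,\beta,L)\in\mathcal C_n$, the function $E\triangleq\mu\widetilde h-qF$ satisfies $|E|\leqslant Cw$ on $\R$. In addition, $|\widetilde h|\leqslant C\langle d\rangle^2e^{2d}$ on $[-L,L]$.
\end{lem}
\begin{proof}
\step{The region $|y|\geqslant L$} Here $w\geqslant e^{-2L}$. We have $\mu|\widetilde h|\leqslant Ce^{-2L}$, and \eqref{apriori} gives
$$q|F|\leqslant C|\varepsilon|L^{-3/4}+CL^{-3/4}w\leqslant Cw.$$

\step{The non-zonal error} Set $r\triangleq U_h-k\ast\sigma$, so that $\Psi=\psi_0+F+r$. We have $\mu|h|\leqslant|\sigma|$. We also have $|\mu h-\sigma|\leqslant C|\sigma||h|^{1/2}$, because $\mu h=\sigma$ unless $|h|=\frac\pi4$. Thus Lemma \ref{lem potential}-$(ii)$ and the bound $k\leqslant C\kappa$ give
$$|r|\leqslant C|\varphi|^{1/2}\,\kappa\ast|\sigma|+C\kappa\ast\big(|\sigma||h|^{1/2}\big).$$
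For $d\leqslant0$, we use $|h|\leqslant|\sigma|/\mu\leqslant CL^{1/4}\langle d\rangle e^{2d}$. For $d\geqslant0$, we use $|h|\leqslant\frac\pi4$. In both cases, \eqref{apriori} implies
$$|\sigma||h|^{1/2}\leqslant CL^{3/8}e^{-2L}e^{d/2}.$$
Since $d$ is a $1$-Lipschitz function of $y$, convolution with $\kappa$ increases each of the weights $\langle d\rangle$, $e^{d/4}$ and $e^{d/2}$ by at most a constant factor. We conclude that
\begin{equation}\label{boundr}
\forall|y|\leqslant L,\quad|r(y,\varphi)|\leqslant CL^{3/8}e^{-2L}\big(|\varphi|^{1/2}\langle d\rangle+e^{d/2}\big).
\end{equation}

\step{The region $|y|\leqslant L$} Fix such a $y$, write $\widetilde h=\widetilde h(y)$ and set $Y\triangleq F(y)+r(y,-\widetilde h)$. Since $\psi_0$ is odd in $\varphi$,
$$\Psi(y,-\widetilde h)=Y-\psi_0(y,\widetilde h).$$
We claim that
\begin{equation}\label{inversion}
|\widetilde h|\leqslant C\frac{|Y|}g,\qquad\Big|\widetilde h-\frac Yg\Big|\leqslant C\Big(\frac Yg\Big)^2.
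\end{equation}
If $|\widetilde h|<\frac\pi4$, then $Y=\psi_0(y,\widetilde h)$ and the claim follows from \eqref{taylor}. If $\widetilde h=\pm\frac\pi4$, then $\pm\Psi(y,\mp\frac\pi4)\geqslant0$. In this case $\pm Y\geqslant\psi_0(y,\frac\pi4)\geqslant cg$, and the claim holds again.

By \eqref{apriori} and \eqref{boundr}, we have $|Y|\leqslant CLe^{-2L}\langle d\rangle$. Hence \eqref{elementary} gives $|Y|/g\leqslant C\langle d\rangle^2e^{2d}$, and \eqref{inversion} proves the announced bound on $\widetilde h$. Inserting this bound in \eqref{boundr}, we get
$$|r(y,-\widetilde h)|\leqslant CL^{3/8}e^{-2L}e^{d/2}.$$
Finally, $E=\mu\big(\widetilde h-\frac Yg\big)+q\,r(y,-\widetilde h)$. By \eqref{inversion} and \eqref{elementary},
$$|E|\leqslant Ce^{-2L}\langle d\rangle^4e^{2d}+CL^{-5/8}e^{-2L}\langle d\rangle e^{d/2}\leqslant Cw,$$
since $d\leqslant0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop nonlinear}]
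\step{The fixed point map} From \eqref{ansatz} and \eqref{linear},
\begin{equation}\label{identity}
\sigma-\mu\widetilde h=\sigma-qF-E=L^{1/4}\delta\,(\mathrm{Id}-qK)f-qp-E.
\end{equation}
We introduce the two numbers
$$m_\pm\triangleq\varepsilon\pm\gamma-\frac4\pi\int_0^{\pm\infty}\mu\widetilde h\,dy.$$
By \eqref{inside}, the sign $\varsigma$ of $\varepsilon v_{\rm e}'(L)$ does not depend on $L\in J_n$. We define $\mathcal T(f,\beta,L)\triangleq(\widetilde f,\widetilde\beta,\widetilde L)$ by
$$\widetilde f\triangleq\frac{(\mathrm{Id}-qK)^{-1}(E+qp)}{L^{1/4}\delta},\qquad\widetilde\beta\triangleq\Pi_{[-1,1]}\big(\beta-\varsigma(m_+-m_-)\big),\qquad\widetilde L\triangleq\Pi_{J_n}(L+m_++m_-).$$
Lemma \ref{lem error} gives $\|E+qp\|_{1/4}\leqslant C\delta$. By Lemma \ref{lem inverse}-$(ii)$,
\begin{equation}\label{gain}
\|\widetilde f\|_{1/4}\leqslant CL^{-1/4}.
\end{equation}
Thus $\mathcal T$ maps $\mathcal C_n$ into itself for $n$ large.

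\step{Compactness and continuity} Fix $n$ and consider a sequence in $\mathcal C_n$. The associated functions $F$ and $\Psi$ are locally bounded and equicontinuous. Along a subsequence, they converge locally uniformly, and $(\beta,L)$ converges. The limit of $\Psi$ is strictly increasing in $\varphi$, because the lower bound in Lemma \ref{lem potential}-$(iii)$ is uniform. It follows that $\widetilde h$ converges locally uniformly, and so does $E$. Since $E$ stays bounded in $X_{1/4}$, it converges in $X_3$. Hence $\widetilde f$ converges in $X_3$, by Lemma \ref{lem inverse}-$(ii)$, and $m_\pm$ converge by dominated convergence. This shows that $\mathcal T(\mathcal C_n)$ is relatively compact.

If the initial sequence converges in $\mathcal C_n$, dominated convergence shows that the limits of $F$ and $\Psi$ are the functions associated with the limiting triple. Therefore $\mathcal T$ is continuous. Theorem \ref{thm schauder} provides a fixed point $(f,\beta,L)$.

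\step{The conditions at the poles} At the fixed point, \eqref{identity} gives $\sigma=\mu\widetilde h$. Hence $h=\widetilde h$, the pair $(h,v)$ solves \eqref{system}, and $m_\pm=v'(\pm\infty)$. Moreover, $f$ satisfies \eqref{gain}, so \eqref{ansatz} yields
\begin{equation}\label{atL}
\begin{aligned}
v(\pm L)&=\varepsilon\big(\pm v_{\rm o}(L)+\beta v_{\rm e}(L)\big)+O(e^{-2L}),\\
v'(\pm L)&=\varepsilon\big(v_{\rm o}'(L)\pm\beta v_{\rm e}'(L)\big)+O(e^{-2L}).
\end{aligned}
\end{equation}
Since $|v''|\leqslant C\mu$, we have $m_\pm=v'(\pm L)+O(e^{-2L})$. Therefore
\begin{equation}\label{fluxes}
m_++m_-=2\varepsilon v_{\rm o}'(L)+O(e^{-2L}),\qquad\varsigma(m_+-m_-)=2\beta\,|\varepsilon v_{\rm e}'(L)|+O(e^{-2L}).
\end{equation}
Note that $|\varepsilon|L^{-1/4}=L^{1/2}e^{-2L}$ dominates the error terms for $n$ large.

Suppose that $L=L_n^+$. Then \eqref{ends} and \eqref{fluxes} give $m_++m_-<0$, so $\widetilde L<L$, a contradiction. Similarly, $L=L_n^-$ would give $\widetilde L>L$. Thus $L$ is an interior point of $J_n$, and the equality $\widetilde L=L$ forces $m_++m_-=0$. In the same way, \eqref{inside} and \eqref{fluxes} exclude $\beta=\pm1$, and we get $m_+-m_-=0$. We have proved that $v'(\pm\infty)=0$.

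\step{The estimates} The bounds \eqref{est1} follow from Lemma \ref{lem error} and \eqref{apriori} for $|y|\leqslant L$, and from $\mu\leqslant Ce^{-2L}$ for $|y|\geqslant L$. The second relation in \eqref{fluxes} gives $|\beta|\leqslant CL^{-1/2}$. Hence \eqref{atL} implies \eqref{est2} with $\lambda\triangleq(-1)^nL^{-1/4}v_{\rm o}(L)$. Finally, $\lambda\asymp1$ by \eqref{linbounds} and \eqref{inside}.
\end{proof}

\subsection{Shape of the boundary}
It remains to describe the zero set of the function that we have constructed.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $(A,\Omega)$ satisfy \eqref{range} and set $\gamma\triangleq\frac A{2\pi}-1$. Let $L,\lambda,h,v$ be given by Proposition \ref{prop nonlinear}, and write
$$\Psi=\psi_0+\Phi,\qquad\Phi\triangleq U_h+v.$$

\step{Extension to the sphere} We extend $\Psi$ and $\Phi$ to all longitudes by successive even reflections across the lines $\varphi\in\frac\pi4+\frac\pi2\mathbb Z$. Thanks to the Neumann condition, $\Psi$ solves \eqref{semilinear} away from the poles. From $v'(\pm\infty)=0$ and $|v''|\leqslant C\mu$, we get $|v'|\leqslant C\mu$. In particular, $\Psi$ is bounded and the poles are removable singularities. Thus \eqref{semilinear} holds on $\Sp$, and $\Psi\in C^{1,\nu}(\Sp)$ for every $\nu\in(0,1)$.

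By Lemma \ref{lem potential}-$(ii)$ and \eqref{est1}, we have $|U_h|\leqslant CL^{3/4}e^{-2L}$. Together with \eqref{est1} and $|v'|\leqslant C\mu$, this gives
\begin{equation}\label{supPhi}
\sup_{\Sp}|\Phi|\leqslant CLe^{-2L}.
\end{equation}
Furthermore, for each fixed $\ell\geqslant1$ and $n$ large,
\begin{equation}\label{polar}
\big|\Phi\mp\lambda Le^{-2L}\big|+|\partial_y\Phi|\leqslant C_\ell\,L^{3/4}e^{-2L}\qquad\textnormal{for }\pm y\geqslant L-\ell.
\end{equation}
Indeed, the bound on the first term holds for $\pm y\geqslant L-\ell-1$, by \eqref{est2} and the bounds on $v'$ and $U_h$. The bound on the second term then follows from the interior gradient estimate on the cylinder, since $|\Delta\Phi|\leqslant C\mu$.

\step{Zeros on the sides of the strip} Set $a(y)\triangleq\psi_0(y,\frac\pi4)\asymp\langle y\rangle e^{-2|y|}$, so that
$$\Psi\big(y,\pm\tfrac\pi4\big)=\pm a(y)+\Phi\big(y,\pm\tfrac\pi4\big),\qquad c\,\frac{e^{-2d}}{\langle d\rangle}\leqslant\frac{a(y)}{Le^{-2L}}\leqslant C\langle d\rangle e^{-2d}.$$
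By \eqref{supPhi}, we can fix $\ell$, independently of $n$, such that
$$a(y)>\sup_{\Sp}|\Phi|\quad\textnormal{for }|y|\leqslant L-\ell,\qquad a(y)<\tfrac12\lambda Le^{-2L}\quad\textnormal{for }|y|\geqslant L+\ell.$$
Let $n$ be large and consider the side $\varphi=-\frac\pi4$. There, $\Psi<0$ for $|y|\leqslant L-\ell$ by the choice of $\ell$. By \eqref{polar}, we also have $\Psi<0$ for $y\leqslant-L+\ell$ and $\Psi>0$ for $y\geqslant L+\ell$. In the remaining interval $|y-L|\leqslant\ell$, Lemma \ref{lem base}-$(i)$ and \eqref{polar} give
$$\partial_y\Psi\big(y,-\tfrac\pi4\big)=\frac8\pi ye^{-2y}+O\big(L^{3/4}e^{-2L}\big)>0.$$
Hence $\Psi(\cdot,-\frac\pi4)$ has exactly one zero $y_+$, this zero is simple, and $|y_+-L|\leqslant\ell$. The same argument shows that $\Psi(\cdot,\frac\pi4)$ has exactly one zero $y_-$, which is simple and satisfies $|y_-+L|\leqslant\ell$. On each side, $\Psi$ is negative before the zero and positive after it.

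\step{Proof of $(i)$} Recall that $\partial_\varphi\Psi>0$ in the interior of $\Sigma$. By the previous step, the zero set of $\Psi$ in $\Sigma$ is the arc
$$\big\{(y,-h(y))\quad\textnormal{s.t.}\quad y_-\leqslant y\leqslant y_+\big\}.$$
This arc meets $\partial\Sigma$ only at its endpoints $(y_-,\frac\pi4)$ and $(y_+,-\frac\pi4)$, and $\nabla\Psi\neq0$ along it, endpoints included. Together with its three reflected copies, it forms a Jordan curve $\Gamma$ winding once around the $x_3$-axis. By \eqref{polar}, we have $\Psi(e_3)>0>\Psi(-e_3)$. Thus $\Gamma$ is the whole zero set of $\Psi$, and it is the boundary of
$$D_n\triangleq\{\Psi>0\}.$$
Integrating \eqref{semilinear} over $\Sp$ gives $|D_n|=A$. Since $-\Delta_{\Sp}x_3=2x_3$, we deduce that
\begin{equation}\label{stream}
\psi_{D_n}=\Psi+\Omega x_3+\textnormal{constant},
\end{equation}
and \eqref{vstate} holds. The curve $\Gamma$ is invariant under the half-turn about the $x_3$-axis and avoids the poles. A circle with these two properties is a parallel. Since $y_-\neq y_+$, the curve $\Gamma$ is not a circle.

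We now check analyticity. By the implicit function theorem, $\Gamma$ is of class $C^{1,\nu}$. Differentiate \eqref{semilinear} in the coordinates $(y,\varphi)$. Locally, each first derivative of $\Psi$ is the sum of a $C^{1,\nu}$ function and of a single layer potential on $\Gamma$ with a $C^{\nu}$ density. Such a potential is $C^1$ up to $\Gamma$ from each side, see \cite[Chap. II]{M70}. Hence $\Psi$ is $C^2$ up to $\Gamma$ from each side, so $\Gamma$ is of class $C^2$. Theorem \ref{thm kns} shows that $\Gamma$ is analytic.

\step{Proof of $(ii)$} The distances from the poles to $\Gamma$ are $2\arctan(e^{-|y_\pm|})\asymp e^{-L}$. By \eqref{est1}, the spherical distance between the points $(y,-h(y))$ and $(y,0)$ is at most $|h(y)|\sech y\leqslant Ce^{-L}$, for every $y\in\R$. The points with $y\notin[y_-,y_+]$ lie within $Ce^{-L}$ of a pole. Since the poles belong to $\partial D_\infty$, the Hausdorff distance between $\Gamma$ and $\partial D_\infty$ is also comparable to $e^{-L}$. It remains to note that $L=\frac{\pi^2}8n^2+O(n)$, by \eqref{defJ}.

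\step{Proof of $(iii)$} Every isometry of $\Sp$ commutes with $x\mapsto-x$. Hence the quantity
$$\mathcal I(D)\triangleq\max_{x\in\Sp}\big|\psi_D(x)-\psi_D(-x)\big|$$
takes the same value on congruent domains. Recall that $\psi_0(-x)=\psi_0(x)$ and $|\Omega|\leqslant e^{-9L/4}$. By \eqref{stream} and \eqref{supPhi}, we get $\mathcal I(D_n)\leqslant CLe^{-2L}$. Evaluating at the poles and using \eqref{polar}, we get $\mathcal I(D_n)\geqslant cLe^{-2L}$. The distance between $J_n$ and $J_{n+1}$ tends to infinity. Therefore, if $n_0$ is large enough, $\mathcal I(D_{n'})<\mathcal I(D_n)$ whenever $n'>n\geqslant n_0$. The proof of Theorem \ref{thm main} is complete.
\end{proof}

\section{Radial symmetry inside a hemisphere}\label{sec rigidity}
For $e\in\Sp$, we introduce the open hemisphere and the reflection
$$H_e\triangleq\{x\in\Sp\quad\textnormal{s.t.}\quad x\cdot e>0\},\qquad x^e\triangleq x-2(x\cdot e)e.$$

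\begin{proof}[Proof of Theorem \ref{thm rigid}]
Let $\Psi\in C^1(\Sp)$ be the difference between $\psi_D$ and its constant value on $\partial D$. Since $|\gamma|<1$, the function $\Psi$ is strictly superharmonic in $D$ and strictly subharmonic in $\Sp\setminus\overline D$. By the maximum principle, it is positive in the first set and negative in the second one. Hence $-\Delta_{\Sp}\Psi=\sgn\Psi-\gamma$. The function $W_e(x)\triangleq\Psi(x)-\Psi(x^e)$ vanishes on $\partial H_e$ and satisfies
\begin{equation}\label{reflected}
-\Delta_{\Sp}W_e(x)=\sgn\Psi(x)-\sgn\Psi(x^e).
\end{equation}

\step{An open set of directions} Extend $\Psi$ to a $C^1$ function on $\R^3$. Then
$$W_e(x)=(x\cdot e)\,Q(e,x),\qquad Q(e,x)\triangleq2\int_0^1e\cdot\nabla\Psi\big(x-2s(x\cdot e)e\big)\,ds.$$
The function $Q$ is continuous on $\Sp\times\Sp$ and satisfies $Q(e,x^e)=Q(e,x)$. On $\partial H_e$, it equals the inward normal derivative of $W_e$. The set
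$$\mathcal E\triangleq\Big\{e\in\Sp\quad\textnormal{s.t.}\quad\min_{x\in\Sp}Q(e,x)>0\Big\}$$
is open. The strong maximum principle and Hopf's lemma give the alternative
\begin{equation}\label{alternative}
-\Delta_{\Sp}W_e\geqslant0\ \textnormal{ in }H_e\qquad\Rightarrow\qquad e\in\mathcal E\quad\textnormal{or}\quad W_e\equiv0.
\end{equation}
By assumption, $\partial D\subset\overline{H_{e_0}}$ for some $e_0$. Replacing $D$ by $\Sp\setminus\overline D$ if necessary, we may assume that $\Psi<0$ in $H_{-e_0}$. For $e=e_0$, the right-hand side of \eqref{reflected} then equals $2\cdot\mathbf 1_D$ almost everywhere in $H_{e_0}$. Thus $e_0\in\mathcal E$.

\step{Connectedness} Let $M\triangleq\int_{\Sp}\Psi(x)\,x\,dx\in\R^3$. For every $e\in\Sp$,
$$M\cdot e=\int_{H_e}W_e(x)\,(x\cdot e)\,dx.$$
Therefore $M\neq0$, and $\mathcal E$ is contained in the hemisphere $H\triangleq H_{M/|M|}$. If $e\in\overline{\mathcal E}$, then $W_e\geqslant0$ in $H_e$. By \eqref{reflected} and \eqref{alternative}, either $e\in\mathcal E$, or $W_e\equiv0$ and hence $M\cdot e=0$. Thus $\mathcal E$ is non-empty, open and relatively closed in $H$, which gives $\mathcal E=H$.

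It follows that $W_e\equiv0$ for every $e$ orthogonal to $M$. Consequently, $\Psi$ is invariant under the rotations about the axis $\R M$. Its zero set $\partial D$ is a Jordan curve, so it is a circle, and $D$ is a spherical cap.
\end{proof}

\appendix
\section{Formulae on the strip}
\textbf{Two classical identities.} With the convention $\widehat f(\xi)=\int_\R f(y)e^{-\ii y\xi}\,dy$, we have
\begin{equation}\label{fourier}
\widehat\mu(\xi)=\frac{\pi\xi}{\sinh(\pi\xi/2)},\qquad\frac8\pi\sum_{j\geqslant1\textnormal{ odd}}\frac1{4j^2+\xi^2}=\frac{\tanh(\pi\xi/4)}\xi\cdot
\end{equation}

\noindent\textbf{Neumann kernel.} The non-constant normalized Neumann eigenfunctions of $[-\frac\pi4,\frac\pi4]$ are
$$\chi_j(\varphi)\triangleq\frac2{\sqrt\pi}\cos\big(2j(\varphi+\tfrac\pi4)\big),\qquad j\geqslant1,$$
with eigenvalues $4j^2$. The Green function of $-\partial_y^2+4j^2$ on $\R$ is $\frac1{4j}e^{-2j|y|}$. We set
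\begin{equation}\label{defR}
\begin{aligned}
R(y,\varphi,\theta)&\triangleq2\sum_{j=1}^\infty\frac{e^{-2j|y|}}{4j}\chi_j(\varphi)\chi_j(\theta)=\sum_{j=1}^\infty\frac{e^{-2j|y|}}{\pi j}\Big(\cos\big(2j(\varphi-\theta)\big)+(-1)^j\cos\big(2j(\varphi+\theta)\big)\Big).
\end{aligned}
\end{equation}
Estimating the series term by term gives
$$|R|\leqslant\frac2\pi\big|\log(1-e^{-2|y|})\big|\leqslant C\min\big(|y|^{-1/2}e^{-|y|},\kappa(y)\big),\qquad|\partial_\varphi R|+|\partial_\theta R|\leqslant\frac C{e^{2|y|}-1}\leqslant C\frac{e^{-|y|}}{|y|}\cdot$$
These inequalities provide two bounds for $|R-k|$. Taking their geometric mean, we obtain
\begin{equation}\label{boundR}
|R(y,\varphi,\theta)|\leqslant C\kappa(y),\qquad|R(y,\varphi,\theta)-k(y)|\leqslant C\big(|\varphi|+|\theta|\big)^{1/2}\kappa(y).
\end{equation}

\noindent\textbf{Dirichlet kernel.} We set
\begin{equation}\label{defP}
\begin{aligned}
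P(y,\varphi,\theta)&\triangleq\sum_{j=1}^\infty\frac{e^{-2j|y|}}{\pi j}\Big(\cos\big(2j(\varphi-\theta)\big)-(-1)^j\cos\big(2j(\varphi+\theta)\big)\Big)\\
&=\frac1{2\pi}\log\frac{\cosh(2y)+\cos(2\varphi+2\theta)}{\cosh(2y)-\cos(2\varphi-2\theta)}\cdot
\end{aligned}
\end{equation}
The series show that $|P|\leqslant C\kappa$ and $\partial_\varphi R=-\partial_\theta P$ for $y\neq0$. In the last quotient, the numerator minus the denominator equals $2\cos(2\varphi)\cos(2\theta)$. Hence $P\geqslant0$ for $|\varphi|,|\theta|\leqslant\frac\pi4$, and $P>0$ for $|\varphi|,|\theta|<\frac\pi4$.

\section{Auxiliary theorems}
We state the two general results used in Section \ref{sec construction}.

\begin{theo}[Schauder, {\cite[Cor. 11.2]{GT01}}]\label{thm schauder}
Let $\mathcal C$ be a non-empty closed convex subset of a Banach space. Every continuous map $\mathcal T:\mathcal C\to\mathcal C$ with relatively compact image has a fixed point.
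\end{theo}

The next statement is a particular case of \cite[Thm. 3.1$'$]{KNS78}. It was applied to planar V-states in \cite{HMW20}.

\begin{theo}[Kinderlehrer--Nirenberg--Spruck]\label{thm kns}
Let $\Gamma$ be a $C^2$ curve dividing an open set $B\subset\R^2$ into two open sets $B^+$ and $B^-$. Let $\Psi\in C^1(B)$ be of class $C^2$ on $B^+\cup\Gamma$ and on $B^-\cup\Gamma$. Assume that $\Delta\Psi=f^\pm$ in $B^\pm$, where $f^+$ and $f^-$ are real-analytic in $B$, and that $\Psi=0$ and $\nabla\Psi\neq0$ on $\Gamma$. Then $\Gamma$ is real-analytic.
\end{theo}

\end{document}
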